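\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,xcolor,mdframed}
\usepackage{algorithm,algpseudocode}
\usepackage[skip=5pt]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\newtheorem{remark}{Remark}
\newenvironment{rslt}{\begin{mdframed}[backgroundcolor=gray!20,hidealllines=true]\begin{result}}{\end{result}\end{mdframed}}

\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\DA}{\mathcal{D}_{\mathrm{decoy}}}
\newcommand{\DB}{\mathcal{D}_{\mathrm{hard}}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\hk}{\hat k}
\newcommand{\tk}{\tilde k}

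\title{Tight Randomized Query Bounds for \\ Learning Partitions in Constant Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hidden partition $\calP$ of $n$ elements is to be learned from PAIR queries, each of which reports whether two elements share a part. With unlimited adaptivity this takes $\Theta(n|\calP|)$ queries. Chakrabarty, Dudeja, and Saulpic [2026] showed that, with high probability, $O(nk\log n)$ queries suffice in 3 rounds if a bound $k\ge|\calP|$ is given, and $O(n|\calP|\log^2 n)$ suffice in 4 rounds if it is not.

We replace both bounds by optimal ones. For a given $k\ge 6$, the 3-round complexity is $\Theta(nk)$ in expectation and $\Theta(nk+nk^{3/4}\log^{1/4}n)$ with high probability. When no bound is given, we find the best possible overhead over $n|\calP|$ for every number of rounds. In 4 rounds it is $\Theta(\log^{1/10}n)$ in expectation and $\Theta(\log^{1/5}n)$ with high probability. It is $\Theta(n^{1/2})$ in 2 rounds, $\Theta(n^{1/6})$ in 3 rounds, and constant in 5. So exactly five rounds are needed to reach $O(n|\calP|)$ queries. Our 3-round algorithm also makes $O(n^{4/3}|\calP|^{2/3})$ queries, which answers a question of the same authors.
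\end{abstract}

\section{Introduction}

Let $U$ be a set of $n$ elements carrying a hidden partition $\calP$. A PAIR query on $x,y\in U$ returns YES if they lie in a common part and NO otherwise, and the task is to recover $\calP$. Peeling off one part at a time takes $O(n|\calP|)$ queries, which cannot be improved~\cite{DKMR14,LM22}. When queries are answered in batches, as in crowd-sourced clustering, one also wants few \emph{rounds}, where the queries of a round may depend only on the answers of earlier rounds. This paper asks exactly how many queries a constant number of rounds costs.

Black, Mazumdar, and Saha~\cite{BMS25} (BMS) settled the deterministic case with a given bound $k\ge|\calP|$. For constant $r$, the $r$-round complexity is $\Theta(nk\cdot(n/k)^{1/(2^r-1)})$. Chakrabarty, Dudeja, and Saulpic~\cite{CDS26} (CDS) proved that randomness does not help in two rounds, but that three rounds suffice for $O(nk\log n)$ queries with high probability (whp, meaning $1-1/\mathrm{poly}(n)$).

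Our first result gives the exact order of the 3-round complexity. Say that an algorithm learns $\calP$ with $q$ queries and \emph{confidence} $1-\delta$ if, with probability at least $1-\delta$, it outputs $\calP$ after at most $q$ queries. Throughout, $n^{-c_0}\le\delta\le10^{-3}$, where $c_0$ is an arbitrary constant.

\begin{rslt}\label{res:1}
For $6\le k\le n$, learning partitions with at most $k$ parts in $3$ rounds with confidence $1-\delta$ takes
\[\Theta\big(nk+nk^{3/4}\log^{1/4}(1/\delta)\big)\]
queries. In expectation it takes $\Theta(nk)$ queries (Theorems~\ref{thm:known} and~\ref{thm:lb-known}).
\end{rslt}

The upper bounds hold for all $k$. For $k\ge6$, a whp guarantee of $O(nk)$ is therefore possible in three rounds precisely when $k=\Omega(\log n)$.

\paragraph{Unknown Number of Parts.}
Now suppose the algorithm is told nothing about $|\calP|$. It has \emph{overhead} $\rho$ if it learns every partition $\calP$ with $\rho n|\calP|$ queries. CDS achieved overhead $O(\log^2 n)$ whp in four rounds, and showed that three rounds cannot give polylogarithmic overhead. Given Result~\ref{res:1}, one would expect four rounds to give constant overhead, at least in expectation. This turns out to be false.

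\begin{rslt}\label{res:2}
The optimal overhead of a randomized algorithm with confidence $1-\delta$ is as follows (Section~\ref{sec:unknown} and Theorems~\ref{thm:lb-23} and~\ref{thm:lb-four}).
\begin{center}\normalfont
\begin{tabular}{lcccc}
\toprule
rounds & $2$ & $3$ & $4$ & $\ge5$\\
\midrule
upper bound in \cite{CDS26} & $O(n^{1/2})$ & $O(n^{1/3})$ & $O(\log^2n)$ & $O(\log^2n)$\\
optimal overhead & $\Theta(n^{1/2})$ & $\Theta(n^{1/6})$ & $\Theta\big((\log n\cdot\log\frac1\delta)^{1/10}\big)$ & $\Theta(1)$\\
\bottomrule
\end{tabular}
\end{center}
The same bounds, with $\delta$ a constant, hold for the expected number of queries.
\end{rslt}

In one round the overhead is known to be $\Theta(n)$~\cite{BLMS24}, so all round counts are covered. The overhead is a worst case over $|\calP|$, and we do not claim that our algorithms are optimal for each value of $|\calP|$ separately.

CDS also proved that a 3-round algorithm must make $\Omega(n^{4/3}|\calP|^{2/3})$ queries on some partition, and asked for a matching algorithm. The algorithm behind the $n^{1/6}$ entry provides one.

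\begin{rslt}\label{res:3}
Without knowledge of $|\calP|$, three rounds and $O(\min\{n^{7/6}|\calP|,\ n^{4/3}|\calP|^{2/3}\})$ queries suffice whp (Theorem~\ref{thm:three}).
\end{rslt}

\subsection{Our Techniques}

\paragraph{Algorithms.}
We keep the outline of CDS: choose \emph{pivots} from a random sample, compare everything with the pivots, and query all pairs among what is left. The leftover is the \emph{missing mass} of the sample. It is about $nk/t$ for a sample of size $t$, even when some fairly large parts are missed. This alone gives $O(nk)$ queries in expectation.

The finer bounds come from making the pivot round cheaper in two ways. First, we shrink the set that has to be compared with the pivots. Second, we remove duplicates from the sample only partially, by querying within several small pieces of it. This allows a sample much larger than the square root of the budget.

When $|\calP|$ is unknown, the first round must also estimate the missing mass at $\log n$ scales. With $\rho n$ queries each scale is undersampled by a factor of $(\log n)/\rho$. The two savings compensate for undersampling by a factor of $\rho^9$, which leads to $\rho^{10}=\log n$.

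\paragraph{Lower Bounds.}
As in BMS and CDS, the last round has to query nearly all pairs of elements that have so far received only NO answers. Our main tool for showing that many such elements survive is a recursion (Lemma~\ref{lem:rec}). It compares the real execution with the one in which a single element is made a singleton.

For four rounds we also need to keep the second round small. We find a scale that the first round neglects. At that scale we build a hard instance which the first round confuses with a decoy having far fewer parts. The algorithm must then respect the decoy's budget in round two.

\subsection{Related Works}

\emph{Partition learning.} The closest work is~\cite{CDS26}. From it we take the outline above and the idea of probing at all dyadic scales to get a usable lower estimate of $|\calP|$. Solving blocks separately and merging their representatives is used in~\cite{BMS25,CDS26}, and the singleton/doubleton argument is from~\cite{BMS25}. Devanny, Goodrich, and Jetviroj~\cite{DGJ16} studied the same problem with $n$ queries per round.

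\emph{Statistical tools.} The study of the missing mass goes back to Good~\cite{G53}. Lemma~\ref{lem:mass} is a simple variant of known concentration bounds~\cite{MO03,BBO17}. Averaging over scales to defeat a non-adaptive estimator is familiar from group testing; see~\cite{BCHHO23}. Apart from textbook inequalities, the only outside result our proofs use is the Poisson approximation theorem of Arratia, Goldstein, and Gordon~\cite{AGG89}.

\subsection{Preliminaries}

The partition is fixed before the algorithm draws its random seed. We assume $n$ is large and write $L=\log n$, with logarithms to base $2$. An event holds \emph{with overwhelming probability} (wop) if it fails with probability $\exp(-n^{\Omega(1)})$.

Our algorithms always output $\calP$, and only their cost is random. They never repeat a query, so a wop bound on the cost also holds in expectation. Conversely, by Markov's inequality, a lower bound for $\delta=10^{-3}$ gives a lower bound of the same order on the expected cost.

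A \emph{sample} is a sequence of independent uniform elements, and different samples are independent. To \emph{solve} a set is to query all its pairs. Its \emph{representatives} are then one element from each part that it meets. A set \emph{covers} $x$ if it meets the part of $x$. If the parts have sizes $p_1n,p_2n,\dots$, define for real $t>0$
\[M(t)=\sum_i p_i(1-p_i)^t .\]
For integer $t$, this is the probability that a random element is not covered by a sample of size $t$.

\begin{fact}\label{fact:M}
$M$ is nonincreasing, $M(t)\le|\calP|/t$, and $\sum_{j\ge0}2^jM(2^j)\le3|\calP|$.
\end{fact}
\begin{proof}
We have $tp(1-p)^t\le tpe^{-tp}\le1$. As $t$ ranges over powers of two, the terms with $tp\le1$ sum to at most $2$. The others sum to at most $\sum_{j\ge0}2^je^{-2^j}<1$.
\end{proof}

For a binomial variable $X$ with mean $\mu$ we use the Chernoff bounds $\Pr[X\le\mu/2]\le e^{-\mu/8}$, $\Pr[X\ge2\mu]\le e^{-\mu/3}$, and $\Pr[X\ge R]\le(e\mu/R)^R$ for $R\ge\mu$.

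\section{Algorithms for Pair Queries}

\subsection{Known Number of Parts}

\begin{theorem}\label{thm:known}
Given $k$ with $|\calP|\le k\le n$, a $3$-round algorithm learns $\calP$ with $O(nk+nk^{3/4}\log^{1/4}(1/\delta))$ queries and confidence $1-\delta$. There is also one that makes $O(nk)$ queries in expectation.
\end{theorem}

All our algorithms rest on the following bound.

\begin{lemma}\label{lem:mass}
Let $Z$ be the number of elements not covered by a sample of size at least $2t$. Then $\E e^{tZ/n}\le e^{tM(t)}$. Hence $Z\le nM(t)+nx/t$ with probability at least $1-e^{-x}$.
\end{lemma}
\begin{proof}
Let $I_i$ indicate that the sample misses part $i$, and let $a_i=e^{tp_i}-1\le tp_ie^{tp_i}$. All parts in a set $S$ are missed with probability at most $(1-\sum_{i\in S}p_i)^{2t}\le\prod_{i\in S}(1-p_i)^{2t}$. Expanding the product and using $e^p(1-p)\le1$,
\[\E e^{tZ/n}=\E\prod_i(1+a_iI_i)\le\prod_i\big(1+a_i(1-p_i)^{2t}\big)\le\prod_i\big(1+tp_i(1-p_i)^t\big)\le e^{tM(t)}.\]
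The tail bound follows from Markov's inequality.
\end{proof}

Algorithm~\ref{alg:known} takes an integer parameter $g\ge1$ with $g^7k\le n$.

\begin{algorithm}[h]
\caption{Three rounds, known $k$}\label{alg:known}
\begin{algorithmic}
\State Let $t=\sqrt{nk/g}$. Split $U$ into $g^4$ \emph{groups} whose sizes differ by at most one.
\State \textbf{Round 1}: Cut each group into the fewest possible \emph{blocks} of size at most $gk$, and solve each block. From each group draw $g^2$ samples of size $2\ceil{t/g^2}$, and solve each sample.
\State \textbf{Round 2}: In each group, query every block representative against every sample representative.
\State \textbf{Round 3}: In each group, the elements covered by its samples are now sorted into at most $k$ classes. Solve the set consisting of one element per class and all uncovered elements.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
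Every element is known to share a part with some member of the set solved in round 3, so the output is correct.

Group sizes $n_j$ lie in $[gk,2n/g^4]$, and $t\ge g^2$. Round 1 costs $O(gnk+g^6(t/g^2)^2)=O(gnk)$. There are at most $2n/g$ block representatives in total, and at most $g^2k$ sample representatives per group. So round 2 costs at most $2gnk$.

Let $Z_j$ be the number of uncovered elements in group $j$, and let $Z=\sum_jZ_j$. Lemma~\ref{lem:mass} and Fact~\ref{fact:M}, applied inside the group, give $\E e^{tZ_j/n_j}\le e^k$. The groups are independent, so $\E\exp(tg^4Z/(2n))\le\exp(g^4k)$. Thus, with probability at least $1-e^{-x}$,
\[Z\le 2\sqrt{gnk}\,\Big(1+\frac{x}{g^4k}\Big).\]
Round 3 costs at most $(g^4k+Z)^2$, and $g^4k\le\sqrt{gnk}$. For the first claim take $x=\ln(1/\delta)$ and $g=\ceil{(x/k)^{1/4}}$. This is allowed, because either $g=1$ or $k<x=O(L)$. For the second claim take $g=1$ and integrate the tail bound.
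\end{proof}

\subsection{Unknown Number of Parts}\label{sec:unknown}

In this subsection $k=|\calP|$, and it is not available to the algorithm. We prove three theorems.

\begin{theorem}\label{thm:three}
A $3$-round algorithm learns $\calP$ with $O(\min\{n^{7/6}k,\,n^{4/3}k^{2/3}\})$ queries wop.
\end{theorem}

\begin{theorem}\label{thm:four}
A $4$-round algorithm learns $\calP$ with $O(nk(\log n\cdot\log(1/\delta))^{1/10})$ queries and confidence $1-\delta$. There is also one that makes $O(nk\log^{1/10}n)$ queries in expectation.
\end{theorem}

\begin{theorem}\label{thm:five}
A $5$-round algorithm learns $\calP$ with $O(nk)$ queries wop.
\end{theorem}

We use two simple routines. The first is the deterministic \emph{2-round algorithm} of~\cite{CDS26}. On $m$ elements, it solves at most $\ceil{\sqrt m}$ blocks of size at most $\ceil{\sqrt m}$, and then solves the set of their representatives. That set has size at most $\min\{m,k\ceil{\sqrt m}\}$, so the cost is $O(m^{3/2}k)$.

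The second is a \emph{sweep} of a union of parts $V$ by a set $S$ of pivots. In one round we query $V\times S$, and in the next we solve the set of elements of $V$ not covered by $S$. If there are $Z$ of these, the sweep learns $\calP$ on $V$ with at most $|V||S|+Z^2$ queries.

\paragraph{Estimating the missing mass.}
A \emph{probe of degree $s$} queries a random element against a fresh sample of size $s$. It is \emph{empty} if all answers are NO, which has probability $M(s)$.

Fix $\lambda\ge1$, and an undersampling factor $K(s)\ge1$ for each power of two $s\le n$. For real $t\in[1,n]$, put $K(t)=K(s)$, where $s$ is the largest power of two not exceeding $t$. The \emph{estimator} makes $N_s=\ceil{\lambda n/(sK(s))}$ probes of degree $s$ for each $s$. If $C_s$ of them are empty, it returns
\[\hk=\max\big(\{1\}\cup\{sC_s/N_s: C_s\ge\lambda\}\big)\in[1,n].\]
It uses one round and $O(n+\sum_s\lambda n/K(s))$ queries.

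\begin{lemma}\label{lem:est}
(i) $\E\hk\le4k$ and $\Pr[\hk>23k]\le e^{-\lambda}$.

(ii) Let $Y$ be the least number $y\ge2$ such that
\begin{equation}\label{eq:est}
M(t)\le \frac{4\hk}{t}+\frac{yK(t)\,t}{n}\qquad\text{for all }t\in[1,n].
\end{equation}
Then $\Pr[Y>y]\le e^{-\lambda y/8}$ for every $y\ge2$.
\end{lemma}
\begin{proof}
(i) By Fact~\ref{fact:M}, $\E\hk\le1+\sum_ssM(s)\le4k$. If $\hk>23k$, then $C_s\ge\max\{\lambda,23kN_s/s\}$ for some $s$. By the Chernoff bound this has probability at most
\[\sum_s\Big(\frac{e\,sM(s)}{23k}\Big)^\lambda\le\Big(\frac{3e}{23}\Big)^\lambda\le e^{-\lambda}.\]

(ii) Call $s$ \emph{visible} if $N_sM(s)\ge\lambda y$. If $s$ is not visible, then $M(s)\le yK(s)s/n$. If visible scales exist, let $s_0$ be one that maximizes $sM(s)$. With probability at least $1-e^{-\lambda y/8}$ we have $C_{s_0}\ge N_{s_0}M(s_0)/2\ge\lambda$. Then $\hk\ge s_0M(s_0)/2$, so $M(s)\le2\hk/s$ for every visible $s$. Rounding $t$ down to a power of two gives~\eqref{eq:est}.
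\end{proof}

Taking $\lambda=n^{0.1}$ and $K\equiv1$ yields a number that can replace $k$ in the bound $M(t)\le k/t$.

\begin{corollary}\label{cor:est}
One round of $O(n^{1.1}L)$ queries produces $\tk\in[1,n]$ such that wop $\tk\le23k$ and $M(t)\le6\tk/t$ for all $1\le t\le\sqrt{n\tk}$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $Q=\min\{n^{7/6}k,n^{4/3}k^{2/3}\}$; the two terms are equal at $k=\sqrt n$. In round 1, compute $\tk$ and solve $\ceil{n^{1/6}}$ samples of size $2\ceil{\sqrt n}$. This costs $O(n^{7/6})$. Take the representatives of these samples as pivots. Let $t_1=n^{1/3}\tk^{2/3}$. If $\tk>\sqrt n$, add a fresh sample of size $2\ceil{t_1}$ to the pivots. In rounds 2 and 3, sweep $U$.

Assume the conclusion of Corollary~\ref{cor:est}. There are $O(\min\{n^{1/6}k,n^{2/3}\})=O(Q/n)$ representatives. The fresh sample is used only if $k>\sqrt n/23$, and then $t_1=O(Q/n)$. So round 2 costs $O(Q)$.

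The pivots cover everything that is covered by a sample of size at least $2t$, where $t=\max\{n^{2/3},t_1\}$. By Lemma~\ref{lem:mass}, wop at most $nM(t)+\sqrt n$ elements are uncovered. If $k\le\sqrt n$, then $(nM(t))^2\le n^{2/3}k^2\le Q$. If $k>\sqrt n$, then, since $t_1\le\sqrt{n\tk}$, we have $(nM(t))^2\le(6n\tk/t_1)^2=O(Q)$.
\end{proof}

\paragraph{Disposing of small $k$.}
The next lemma lets us assume, after one cheap round, that Corollary~\ref{cor:est} is affordable.

\begin{lemma}\label{lem:screen}
There is a one-round \emph{screening test} with $O(n)$ queries that reports \textsc{few} or \textsc{many}, such that the following holds wop. If it reports \textsc{many}, then $k\ge n^{1/6}/6$. If it reports \textsc{few}, then three more rounds learn $\calP$ with $O(nk)$ queries.
\end{lemma}
\begin{proof}
Let $\tau=\ceil{\sqrt n}$. Solve a sample of size $2\tau$ and make $\tau$ probes of degree $\tau$. Report \textsc{many} if at least $n^{1/6}$ probes are empty. The expected number of empty probes is $\tau M(\tau)\le k$. By the Chernoff bounds, wop \textsc{many} implies $k\ge n^{1/6}/6$ and \textsc{few} implies $M(\tau)\le2n^{-1/3}$.

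After \textsc{few}, query all of $U$ against the at most $k$ representatives of the sample. By Lemma~\ref{lem:mass} with $x=n^{1/6}$, wop at most $3n^{2/3}$ elements remain. The 2-round algorithm handles them with $O(nk)$ queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Round 1 is the screening test. We may assume that it reports \textsc{many} and that $k\ge n^{1/6}/6$. Round 2 computes $\tk$, at cost $O(n^{1.1}L)=O(nk)$. Round 3 solves a sample of size $2\ceil t$, where $t=\sqrt{n\tk}$. Rounds 4 and 5 sweep $U$ by its representatives. Wop $t^2=O(nk)$, and by Lemma~\ref{lem:mass} with $x=n^{1/12}$ at most $6t+n^{7/12}=O(\sqrt{nk})$ elements are uncovered.
\end{proof}

\begin{remark}
If we omit the screening test and run the estimator with $\lambda=\Theta(\log n)$ and $K\equiv 1$, the same argument with $x=\lambda$ gives $O(nk+n\log^2n)$ queries whp in four rounds. So the difficulty of four rounds lies in being optimal for small and large $k$ at once.
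\end{remark}

\paragraph{Four rounds.}
Fix $1\le\lambda=O(L)$ and let $\rho=(\lambda L)^{1/10}$, so that $\lambda=O(\rho^5)$. Set $K(s)=\rho^9$ for $s<n/\rho^{10}$, and $K(s)=\rho^6$ for the remaining $O(\log\rho)$ scales. In Algorithm~\ref{alg:four} the main case is $\gamma=\rho$. The other case handles estimates so close to $n$ that step (a) may fail to shrink the universe.

\begin{algorithm}[h]
\caption{Four rounds, unknown $k$}\label{alg:four}
\begin{algorithmic}
\State \textbf{Round 1}: Run the screening test, and the estimator with parameters $\lambda,K$. On \textsc{few}, finish as in Lemma~\ref{lem:screen}.
\State Let $h=\max\{\hk,n^{1/6}\}$ and $T=\sqrt{\rho nh}$. Let $\gamma=\rho$ if $h\le n/\rho^{11}$, and $\gamma=\sqrt\rho$ otherwise. Let $d=T/(\rho^2\gamma^3)$.
\State \textbf{Round 2}:
\State \quad(a) Query $U$ against a sample of size $2\ceil{\rho h}$. Let $V$ be the set of uncovered elements.
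\State \quad(b) Compute $\tk$ as in Corollary~\ref{cor:est}.
\State \quad(c) Solve each of $\ceil{\gamma^2}$ samples of size $2\ceil{T/\gamma}$.
\State \quad(d) Query a sample $D$ of size $2\ceil d$ against a sample $y_1,y_2,\dots$ of size $2\ceil{\gamma^3T}$.
\State Let $t=\min\{(n\tk/\rho)^{1/2},\gamma^3T\}$. If $t\le\gamma T$, the pivots are the representatives from (c). Otherwise they are chosen from $y_1,\dots,y_{2\ceil t}$: all those not covered by $D$, and one per part among the rest.
\State \textbf{Rounds 3, 4}: Sweep $V$ by the pivots.
\end{algorithmic}
\end{algorithm}

The pivots can be computed, since two $y_i$ covered by $D$ share a part exactly when they receive the same answers in (d). Step (a) learns $\calP$ outside $V$ and the sweep learns it on $V$, so the output is correct.

\begin{lemma}\label{lem:four-cost}
Wop, Algorithm~\ref{alg:four} makes $O(\rho n(\hk+Y^2k))$ queries, where $\hk$ and $Y$ refer to the estimator of round 1.
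\end{lemma}
\begin{proof}
Round 1 costs $O(n+\lambda nL/\rho^9+\lambda n\log\rho/\rho^6)=O(\rho n)$. We may assume that the test reports \textsc{many}, that $k\ge n^{1/6}/6$, and that the conclusion of Corollary~\ref{cor:est} holds. Each step of round 2 costs $O(T^2)=O(\rho n(\hk+k))$.

\emph{The set $V$.} If $\gamma=\rho$, then~\eqref{eq:est} gives $nM(\rho h)\le4n/\rho+Y\rho^{10}h\le3Yn/\rho$. Lemma~\ref{lem:mass} with $x=h$ then shows that wop
\begin{equation}\label{eq:V}
|V|=O(Y\rho n/\gamma^2).
\end{equation}
If $\gamma=\sqrt\rho$, this bound is trivial.

\emph{The pivots.} We claim that $K(d)\le\rho^3\gamma^6$. This is clear if $\gamma=\rho$. Otherwise $d=\sqrt{nh}/\rho^3\ge n/\rho^{8.5}\ge2n/\rho^{10}$, so $K(d)=\rho^6$. Hence~\eqref{eq:est} gives
\begin{equation}\label{eq:d}
nM(d)\le4nh/d+Y\rho^3\gamma^6d\le3Y\rho\gamma^3T .
\end{equation}
If $t\le\gamma T$, there are at most $\ceil{\gamma^2}k$ pivots. Suppose $t>\gamma T$. By Lemma~\ref{lem:mass} with $x=h$, wop $D$ leaves $O(Y\rho\gamma^3T)$ elements uncovered. Given such a $D$, the number of uncovered elements among $y_1,\dots,y_{2\ceil t}$ is binomial with mean
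\[O(Y\rho\gamma^3Tt/n)=O(Y\gamma^2\rho t^2/n)=O(Y\gamma^2\tk)=O(Y\gamma^2k).\]
Since $k\ge n^{1/6}/6$, this number is $O(Y\gamma^2k)$ wop. So in both cases there are $O(Y\gamma^2k)$ pivots, and by~\eqref{eq:V} round 3 costs $O(Y^2\rho nk)$.

\emph{The last round.} In both cases the pivots cover everything that is covered by a sample of size at least $2t$, drawn independently of $\tk$. Since $t\ge\sqrt{n/\rho}$, Lemma~\ref{lem:mass} with $x=n^{1/12}$ shows that wop at most $nM(t)+O(\sqrt{\rho nk})$ elements are uncovered. If $t=(n\tk/\rho)^{1/2}$, then $(nM(t))^2\le36\rho n\tk=O(\rho nk)$. Otherwise $t=\gamma^3T\ge d$, and~\eqref{eq:d} and Fact~\ref{fact:M} give
\[(nM(t))^2\le nM(d)\cdot nk/t\le3Y\rho nk.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Take $\lambda=\ln(3/\delta)$. By Lemma~\ref{lem:est}, $\hk\le23k$ and $Y\le8$ except with probability $2\delta/3$, and Lemma~\ref{lem:four-cost} gives the first claim. For the second, take $\lambda=1$ and use $\E\hk\le4k$ and $\E Y^2=O(1)$.
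\end{proof}

\section{Lower Bounds for Pair Queries}

Throughout this section $\eps>0$ is a sufficiently small absolute constant. The constants hidden in $O(\cdot)$ do not depend on $\eps$.

\subsection{Lonely elements}

In an execution, an element is \emph{$t$-lonely} if all queries involving it in the first $t$ rounds are answered NO. For an $r$-round algorithm, a pair $\{a,b\}$ is \emph{fooling} if $a$ and $b$ are $(r-1)$-lonely and the pair is never queried. The following is the singleton/doubleton argument of~\cite{BMS25,CDS26}.

\begin{lemma}\label{lem:fool}
Let $(\calP,a,b)$ be drawn independently of the seed, with $|\calP|\le m$. If $\{a,b\}$ is fooling with probability $\varphi$, then the algorithm errs with probability at least $\varphi/2$ on some partition with at most $m+2$ parts.
\end{lemma}
\begin{proof}
Remove $a,b$ from their parts, and add either the part $\{a,b\}$ or the parts $\{a\},\{b\}$. If the pair is fooling, both new partitions give the same answers as $\calP$ for $r-1$ rounds. So round $r$ asks the same queries as on $\calP$. These do not include $\{a,b\}$, and the algorithm gives the same output on both new partitions.
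\end{proof}

Let $q_t$ be the expected number of queries in the first $t$ rounds. We will choose $\{a,b\}$ uniformly from a random set $S$ (arbitrarily if $|S|<2$). For any $s\ge18$, a union bound gives
\begin{equation}\label{eq:pair}
\Pr[\text{not fooling}]\le\Pr[|S|<s/2]+\frac4s\,\E\big|\{x\in S: x\text{ not $(r-1)$-lonely}\}\big|+\frac{9q_r}{s^2}.
\end{equation}

In our instances each element $x$ draws an independent \emph{label} $\ell(x)$ from a distribution $p$, and the parts are the classes of equal labels. A \emph{level} is a set $\Gamma$ of equally likely labels. It has \emph{mass} $p(\Gamma)$, and its parts have expected size $\sigma(\Gamma)=np(\Gamma)/|\Gamma|$. Expectations are over both the labels and the seed.

The \emph{$x$-run} is the execution with the same seed on the partition in which $x$ is made a singleton. It does not depend on $\ell(x)$. Let $N_t(x)$ be the set of elements queried with $x$ in its first $t$ rounds, and let $F_t(x)$ be the set of their labels. The real run and the $x$-run agree until $x$ first receives a YES. Therefore $x$ is $t$-lonely if and only if $\ell(x)\notin F_t(x)$, and in that case the two runs ask the same queries in the first $t+1$ rounds. Define
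\[f_t(\Gamma)=\frac1n\sum_x\frac{\E|F_t(x)\cap\Gamma|}{|\Gamma|}.\]
The expected number of elements labelled in $\Gamma$ that are not $t$-lonely is then $np(\Gamma)f_t(\Gamma)$. If $S$ is the set of elements labelled in $\Gamma$ and $s=np(\Gamma)$, then~\eqref{eq:pair} gives
\begin{equation}\label{eq:level}
\Pr[\text{not fooling}]\le e^{-s/8}+4f_{r-1}(\Gamma)+9q_r/s^2 .
\end{equation}
The first round does not depend on the labels, so
\begin{equation}\label{eq:f1}
f_1(\Gamma)\le2q_1\sigma(\Gamma)/n^2 .
\end{equation}

Call $x$ \emph{$(t,\Gamma)$-masked} if $|F_t(x)\cap\Gamma|\le|\Gamma|/2$. Informally, after $t$ rounds of NO answers $x$ could still belong to $\Gamma$. This event is independent of $\ell(x)$. By Markov's inequality, the expected fraction of elements that are not $(t,\Gamma)$-masked is at most $2f_t(\Gamma)$. The next lemma says that an algorithm cannot spend queries on masked elements without also spending them on the true members of $\Gamma$.

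\begin{lemma}\label{lem:swap}
Let $\Gamma$ be a level and $\Gamma'$ any set of labels. Let $X$ count the ordered pairs $(x,z)$ with $\ell(x)\in\Gamma$ and $\ell(z)\in\Gamma'$ that are queried in the first $t+1$ rounds of the real run. Then
\[\sum_x\E\Big[\one\{x\text{ is $(t,\Gamma)$-masked}\}\cdot\big|\{z\in N_{t+1}(x):\ell(z)\in\Gamma'\}\big|\Big]\le\frac{2\,\E X}{p(\Gamma)} .\]
In particular,
\begin{equation}\label{eq:swap}
\sum_x\E\big[\one\{x\text{ is $(t,\Gamma)$-masked}\}\cdot|N_{t+1}(x)|\big]\le4q_{t+1}/p(\Gamma).
\end{equation}
\end{lemma}
\begin{proof}
Fix the seed and all labels except $\ell(x)$, and suppose $x$ is masked. With probability at least $p(\Gamma)/2$ we have $\ell(x)\in\Gamma\setminus F_t(x)$. Then $x$ is $t$-lonely, so every $z\in N_{t+1}(x)$ labelled in $\Gamma'$ contributes a pair $(x,z)$ to $X$. For~\eqref{eq:swap}, let $\Gamma'$ contain all labels and use $\E X\le2q_{t+1}$.
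\end{proof}

Applying this to both ends of a query gives our recursion.

\begin{lemma}\label{lem:rec}
Let $\Gamma,\Gamma',\Gamma''$ be levels, not necessarily distinct, with $p(\Gamma)\ge n^{-1/2}$. Then
\[f_{t+1}(\Gamma')\le2f_t(\Gamma)+4\sigma(\Gamma')\big(f_t(\Gamma')+2f_t(\Gamma'')\big)+\frac{8q_{t+1}\sigma(\Gamma')}{n^2p(\Gamma)p(\Gamma'')}+n^{-10}.\]
\end{lemma}
\begin{proof}
Elements that are not $(t,\Gamma)$-masked contribute at most $2f_t(\Gamma)$ to $f_{t+1}(\Gamma')$. By Lemma~\ref{lem:swap}, the others contribute at most $2\E X/(n|\Gamma'|p(\Gamma))$. It remains to bound $\E X$.

Call an element $z$ labelled in $\Gamma'$ \emph{hidden} if it is $t$-lonely and $(t,\Gamma'')$-masked, and \emph{exposed} otherwise. The expected number of exposed elements is at most $np(\Gamma')(f_t(\Gamma')+2f_t(\Gamma''))$. Except with probability $e^{-\sqrt n/3}$, at most $2np(\Gamma)$ elements are labelled in $\Gamma$. So the pairs with $z$ exposed contribute at most
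\[2np(\Gamma)\cdot np(\Gamma')\big(f_t(\Gamma')+2f_t(\Gamma'')\big)+n^2e^{-\sqrt n/3}\]
to $\E X$. A hidden $z$ is the second coordinate of at most $|N_{t+1}(z)|$ pairs. The $z$-run is independent of $\ell(z)$, so by~\eqref{eq:swap} for $\Gamma''$ these pairs contribute at most $p(\Gamma')\cdot4q_{t+1}/p(\Gamma'')$. Adding the two bounds and substituting proves the lemma.
\end{proof}

\subsection{A 3-round lower bound for known $k$}

\begin{theorem}\label{thm:lb-known}
Let $6\le k\le n$. A $3$-round algorithm that learns all partitions with at most $k$ parts with confidence $1-\delta$ needs $\Omega(nk+nk^{3/4}\log^{1/4}(1/\delta))$ queries.
\end{theorem}
\begin{proof}
By stopping the algorithm before it exceeds its budget, we may assume that it never does so and that it errs with probability at most $\delta$.

The bound $\Omega(nk)$ is known, but it is also immediate here. Use one level $\Gamma$ with $k-2$ labels and mass $1$, and suppose the budget is $\eps nk$. By~\eqref{eq:f1} and~\eqref{eq:swap}, $f_2(\Gamma)\le2f_1(\Gamma)+4q_2/(n|\Gamma|)=O(\eps)$. Now~\eqref{eq:level} and Lemma~\ref{lem:fool} give a contradiction.

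Let $\lambda=\ln(1/\delta)$ and $\rho=ck^{3/4}\lambda^{1/4}$, where $c$ is small in terms of $\eps$. If $\rho\le k$ we are done. So assume $k<\rho\le\lambda=O(L)$, and suppose the budget is $\rho n$. Put
\[m=\lfloor(k-3)/3\rfloor\ge k/8,\qquad w_1=\frac{\eps m}\rho,\qquad\eta=w_1^2,\qquad w_2=\frac{\sqrt{\rho/n}}{\eps\eta}=o(1).\]
Take levels $\Gamma_1,\Gamma_2$ with $m$ labels each and masses $w_1,w_2$, and one further label with the remaining mass. Let $\calP_0$ be the resulting partition. The notation $N_t$, $f_t$ and ``masked'' refers to $\calP_0$.

Now \emph{mark} each element labelled in $\Gamma_2$ independently with probability $\eta$. Form $\calP_1$ by splitting each part of $\calP_0$ into its marked and unmarked elements, so that $|\calP_1|\le3m+1\le k-2$. Choose $\{a,b\}$ uniformly among the marked elements.

\emph{A rare event.} Call an element labelled in $\Gamma_2$ \emph{protected} if it is not $1$-lonely in the run on $\calP_0$. Let $R$ be the number of protected elements. By~\eqref{eq:f1}, $\E R\le2\rho nw_2^2/m$. So with probability at least $1-\eps$,
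\begin{equation}\label{eq:R}
\eta R\le\frac{2\rho^4}{\eps^5m^3}\le\frac\lambda4 .
\end{equation}
Consider the \emph{modified} experiment in which protected elements are never marked. Given a seed and labels satisfying~\eqref{eq:R}, the true experiment marks no protected element with probability $(1-\eta)^R\ge e^{-2\eta R}\ge\sqrt\delta$. Conditioned on this, it coincides with the modified experiment.

\emph{The modified experiment.} Here $\calP_0$ and $\calP_1$ give the same answers in round 1, and hence lead to the same queries in round 2. So a marked $x$ is $2$-lonely in the run on $\calP_1$, unless some $z\in N_2(x)$ has the same label and is marked. Given the $x$-run, the other labels, and $\ell(x)\in\Gamma_2$, the expected number of $z\in N_2(x)$ with $\ell(z)=\ell(x)$ is at most $|N_2(x)|/m$.

Let $s=\eta w_2n=\sqrt{\rho n}/\eps$. Split according to whether $x$ is $(1,\Gamma_1)$-masked, and use~\eqref{eq:f1} and~\eqref{eq:swap}. The expected number of marked elements that are not $2$-lonely is then at most
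\[\eta w_2\Big(2nf_1(\Gamma_1)+\frac\eta m\cdot\frac{4\rho n}{w_1}\Big)\le8\eps s .\]
Under~\eqref{eq:R}, $R$ is polylogarithmic, while $nw_2\ge\sqrt n$. So at least $s/2$ elements are marked, except with probability $\eps+o(1)$. By~\eqref{eq:pair}, with probability $1-O(\eps)\ge1/2$ the pair is fooling for $\calP_1$ and~\eqref{eq:R} holds.

Hence in the true experiment, which is independent of the seed, the pair is fooling with probability at least $\sqrt\delta/2$. Lemma~\ref{lem:fool} gives error probability at least $\sqrt\delta/4>\delta$, a contradiction.
\end{proof}

\subsection{2-round and 3-round lower bounds for unknown $k$}

Every algorithm has overhead $\Omega(1)$. Indeed, if it makes fewer than $n/4$ queries on the one-part partition, it leaves half of the elements untouched, and would not notice one of them becoming a singleton.

Also, as CDS observe, the first round must be affordable on the one-part partition. So an algorithm with overhead $\rho$ makes at most $\rho n$ queries in round 1, except with probability $\delta$.

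\begin{theorem}\label{thm:lb-23}
With confidence $1-\delta$, every $2$-round algorithm has overhead $\Omega(n^{1/2})$, and every $3$-round algorithm has overhead $\Omega(n^{1/6})$.
\end{theorem}
\begin{proof}
Let $k=\ceil{\sqrt n}$ and let $\rho$ be the overhead. All partitions below have at most $3k$ parts. Stop the algorithm before it exceeds $\rho n$ queries in round 1 or $3\rho nk$ queries in total. On these partitions it then errs with probability at most $2\delta$. By Lemma~\ref{lem:fool}, it suffices to make the right side of~\eqref{eq:level} $O(\eps)$.

For two rounds, suppose $\rho=\eps\sqrt n$. Use one level $\Gamma$ with $k$ labels and mass $1$. Then $f_1(\Gamma)\le2\rho/k\le2\eps$ and $q_2/n^2=O(\eps)$.

For three rounds, suppose $\rho=\eps n^{1/6}$. Use a level $\Gamma'$ with $k$ labels and $\sigma(\Gamma')=n^{1/3}$. Use a second level $\Gamma$ with $k$ labels and the remaining mass, which exceeds $1/2$. Both levels have $f_1\le2\rho/k$. Lemma~\ref{lem:rec} with $\Gamma''=\Gamma$ gives
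\[f_2(\Gamma')=O\big(n^{1/3}\rho/k+n^{1/3}\rho k/n\big)=O(\eps).\]
Finally $s=np(\Gamma')\ge n^{5/6}$, so $q_3/s^2=O(\eps)$.
\end{proof}

\subsection{A 4-round lower bound for unknown $k$}

\begin{theorem}\label{thm:lb-four}
Every $4$-round algorithm with confidence $1-\delta$ has overhead $\Omega((\log n\cdot\log(1/\delta))^{1/10})$.
\end{theorem}

If $\delta<n^{-0.05}$, raising it to $n^{-0.05}$ changes the bound by only a constant factor. So assume $\delta\ge n^{-0.05}$. Let $\lambda=\ln(1/\delta)$, and suppose for contradiction that some algorithm has overhead $\rho=(\eps^{12}\lambda L)^{1/10}$. For large $n$ we have $1\le\rho\le L$.

Let $h\in[n^{0.7},n^{0.9}]$ be a power of two, to be chosen later. Put
\[k=\ceil{\rho^4/\eps^5}\,h,\qquad w_1=\frac\eps\rho,\qquad w_3=\frac{\sqrt{\rho k/n}}{\eps},\qquad w_2=\frac{\rho^2}{\eps^2}\,w_3,\]
and let $w=w_2+w_3$, $\pi=w/h$, and $J=\ceil{\log L}$. The quantity
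\begin{equation}\label{eq:K}
K:=nw\pi=nw^2/h\le8\rho^9/\eps^{11}
\end{equation}
does not depend on $h$. We define two label distributions, $\DB$ and $\DA$.

\begin{enumerate}
\item[(D1.)] Both have a level $\Gamma_1$ with $h$ labels and mass $w_1$.
\item[(D2.)] Both have $J$ \emph{noise} levels. The $j$th has $h/2^j$ labels of probability $2^j\pi$ each, and so has mass $w$.
\item[(D3.)] Both have \emph{special} labels of total mass $w$. In $\DA$ there are $h$ of these, each of probability $\pi$. In $\DB$ they form levels $\Gamma_2,\Gamma_3$ with $k$ labels each and masses $w_2,w_3$.
\item[(D4.)] Both have a level $\Gamma_0$ with $h$ labels and the remaining mass, which exceeds $1/2$.
\end{enumerate}

Every special label has probability at most $\pi$. There are at most $4h$ labels in $\DA$ and at most $5k$ in $\DB$.

Define the \emph{truncated} algorithm as follows. It stops instead of issuing a round that would bring its total number of queries above $\rho n$ in round 1, above $4\rho nh$ in round 2, or above $5\rho nk$ later. Its \emph{first-round view} is its seed together with the answers of round 1. The \emph{overlap} of two distributions is one minus their total variation distance.

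\begin{lemma}\label{lem:confuse}
For some $h$, the first-round views under $\DB$ and $\DA$ have overlap at least $\sqrt\delta/2-n^{-0.08}$.
\end{lemma}

We first derive the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:lb-four}]
Fix this $h$. Whether the truncated algorithm issues round 2 is determined by its first-round view. Under $\DA$ it does so with probability at least $1-2\delta$. Hence under $\DB$ it does so with probability
\[\theta\ge\sqrt\delta/2-n^{-0.08}-2\delta\ge\sqrt\delta/4 .\]
From now on consider the truncated algorithm under $\DB$. Since $\theta h\ge1$,
\[q_1\le\rho n,\qquad q_2\le5\theta\rho nh,\qquad q_3\le q_4\le6\theta\rho nk .\]

For $0\le i\le3$ let $\sigma_i=\sigma(\Gamma_i)$, and note that $1\le\sigma_i\le n/h$. By~\eqref{eq:f1}, $f_1(\Gamma_i)\le2\rho/h$. Apply Lemma~\ref{lem:rec} with $t=1$ and $\Gamma=\Gamma''=\Gamma_0$. Since $\theta h^2\ge n$,
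\[f_2(\Gamma_i)=O\big(\sigma_i\rho/h+\theta\rho h\sigma_i/n\big)=O(\theta\rho h\sigma_i/n).\]
Apply it again with $t=2$ and $(\Gamma,\Gamma',\Gamma'')=(\Gamma_1,\Gamma_3,\Gamma_2)$:
\[f_3(\Gamma_3)=O(\theta)\cdot\Big(\frac{\rho h\sigma_1}n+\frac{\rho h\sigma_2\sigma_3}n+\frac{\rho k\sigma_3}{nw_1w_2}\Big).\]
The three terms in the bracket are
\[\rho w_1=\eps,\qquad\frac{\rho hn\,w_2w_3}{k^2}=\frac{\rho^4h}{\eps^4k}\le\eps,\qquad\frac{\rho w_3}{w_1w_2}=\eps .\]
So $f_3(\Gamma_3)=O(\eps\theta)$.

Choose $\{a,b\}$ uniformly among the elements labelled in $\Gamma_3$. With $s=nw_3=\sqrt{\rho nk}/\eps$ we have $q_4/s^2\le6\eps^2\theta$. By~\eqref{eq:level}, the pair fails to be fooling for the truncated algorithm with probability $O(\eps\theta)$.

The truncated algorithm runs to the end with probability at least $\theta-\delta\ge3\theta/4$, and it then agrees with the original algorithm. So the pair is fooling for the original algorithm with probability at least $\theta/2$. Lemma~\ref{lem:fool} gives error probability at least $\theta/4\ge\sqrt\delta/16>\delta$, a contradiction.
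\end{proof}

It remains to prove Lemma~\ref{lem:confuse}. We use the following case of the Chen--Stein process approximation.

\begin{fact}[{\cite[Theorem 2]{AGG89}}]\label{fact:agg}
Let $(X_e)$ be finitely many indicator variables. Suppose each $e$ has a set $B_e\ni e$ such that $X_e$ is independent of $(X_f)_{f\notin B_e}$. Let
\[b_1=\sum_e\sum_{f\in B_e}\E X_e\,\E X_f,\qquad b_2=\sum_e\sum_{f\in B_e\setminus\{e\}}\E[X_eX_f].\]
Then $(X_e)$ is within total variation distance $4(b_1+b_2)$ of a vector of independent Poisson variables with the same means.
\end{fact}

For discrete distributions $A,B$, the squared Hellinger distance is
\[\Delta(A,B)=\sum_i\big(\sqrt{A(i)}-\sqrt{B(i)}\big)^2\le\sum_i\frac{(A(i)-B(i))^2}{A(i)+B(i)} .\]
By Cauchy--Schwarz, the overlap is at least $\frac12\big(\sum_i\sqrt{A(i)B(i)}\big)^2$. The sum here equals $1-\Delta/2$ and is multiplicative over products. Hence two product distributions whose factors have distances $\Delta_j\le1$ have overlap at least
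\begin{equation}\label{eq:hell}
\tfrac12\exp\Big(-2\sum\nolimits_j\Delta_j\Big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:confuse}]
Fix the seed. Let $G$ be the graph of first-round queries of the truncated algorithm, with degrees $d_y$. It has at most $\rho n$ edges and does not depend on $h$.

Let $W$ be the set of elements with a noise or special label. These labels have total mass $\omega=(J+1)w$, and we put $\alpha=w/\omega$. The set $W$ and the labels outside it have the same law under both distributions. They determine all answers except those on $H=G[W]$. So it suffices to bound from below the expected overlap of the answers on $H$, given the seed and $W$. Given $W$, the labels in $W$ are independent with law $p/\omega$, and each label has probability at most $2^J\pi/\omega\le2L/h$.

\emph{Step 1: a product model.} Call a vertex \emph{heavy} if its degree in $H$ is at least $h^{3/4}$, and \emph{light} otherwise. In the \emph{product model}, the heavy vertices draw independent labels from $p/\omega$. The edges of $H$ then receive independent values as follows.
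\begin{itemize}
\item An edge between two heavy vertices gets $0$.
\item An edge from a heavy $y$ to a light vertex gets a Poisson value with mean $p(\ell(y))/\omega$.
\item An edge between two light vertices gets a Poisson value with mean $\sum_\ell(p(\ell)/\omega)^2$, summed over the noise and special labels.
\end{itemize}

We compare this with the true YES indicators, under either distribution. The expected number of edges of $H$ is at most $\rho n\omega^2=hL^{O(1)}$. So $H$ has at most $h^{9/8}$ edges, except with probability $h^{-1/8}L^{O(1)}$. In that case there are at most $2h^{3/8}$ heavy vertices, and their labels are distinct except with probability $O(Lh^{-1/4})$.

Condition on distinct heavy labels. Apply Fact~\ref{fact:agg} to the edges with a light endpoint, letting $B_e$ consist of the edges that share a light endpoint with $e$. Then $|B_e|\le2h^{3/4}$ and $\E X_e\le2L/h$. For $f\in B_e\setminus\{e\}$, the event $X_e=X_f=1$ requires three vertices to share a label. This is impossible if two of them are heavy, and otherwise has probability at most $(2L/h)^2$. So $b_1+b_2=O(L^2h^{-1/8})$.

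Passing to the product model therefore changes the expected overlap by at most $h^{-1/8}L^{O(1)}\le n^{-0.08}$. The model has one independent factor for each light--light edge, and one for the star of each heavy vertex. We bound $\Delta$ for each factor.

\emph{Step 2: light--light edges.} The two Poisson means $c,c'$ differ by at most $w\pi/\omega^2$. Because of the last noise level, both are at least $2^Jw\pi/\omega^2$. Hence
\[\Delta=2-2e^{-(\sqrt c-\sqrt{c'})^2/2}\le(\sqrt c-\sqrt{c'})^2\le\frac{w\pi}{\omega^2L}\le1 .\]
The expected total over these edges is at most $\rho nw\pi/L=\rho K/L$.

\emph{Step 3: stars.} Suppose a heavy vertex has $d\ge1$ light neighbours, and let $\mu=d\pi/\omega$. Given the sum of the $d$ values, their joint law does not depend on the label. So it suffices to compare the two laws $A,B$ of the sum.

Each law is a mixture of $J+1$ components of weight $\alpha$. For $j=1,\dots,J$, both have a Poisson component of mean $2^j\mu$. The remaining component comes from the special labels, and is itself a mixture of Poisson laws with means at most $\mu$. Therefore $\Delta\le2\alpha\le1$, and
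\[|A(0)-B(0)|\le\alpha\mu,\qquad|A(i)-B(i)|\le\alpha\mu^i/i!\quad(i\ge1).\]
If $\mu\le1/2$, take the largest $j\le J$ with $\nu:=2^j\mu\le1$. Then $j\ge1$, $\nu\ge\min\{1/2,L\mu\}$, and $A(i)\ge\alpha e^{-1}\nu^i/i!$. So
\[\Delta\le e\alpha\Big(\mu^2+\sum_{i\ge1}\frac{(\mu^2/\nu)^i}{i!}\Big)=O(\alpha\mu^2/\nu).\]
Thus, for every $\mu$, we have $\Delta=O(\alpha(\min\{1,\mu^2\}+\mu/L))$.

This bound increases with $\mu$. We may therefore replace $\mu$ by $\mu_y=\deg_H(y)\pi/\omega$ and sum over all $y\in W$. A vertex $y$ lies in $W$ with probability $\omega$, and its degree in $H$ is then $\mathrm{Bin}(d_y,\omega)$. Since $\pi/\omega\le1/L$, conditioned on $y\in W$ we get $\E\mu_y=d_y\pi$ and $\E\mu_y^2\le(d_y\pi)^2+d_y\pi/L$. As $\alpha\omega=w$, the expected total over the stars is at most a constant times
\begin{equation}\label{eq:stars}
\sum_yw\Big(\min\{1,(d_y\pi)^2\}+\frac{d_y\pi}L\Big)\le\frac Kn\sum_{y:\,d_y>0}d_y\min\Big\{d_y\pi,\frac1{d_y\pi}\Big\}+\frac{2\rho K}L .
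\end{equation}

\emph{Step 4: choosing the scale.} There are $\Omega(L)$ choices of $h$. As $h$ runs through them, $\pi=\sqrt{K/(nh)}$ runs through a geometric progression with ratio $\sqrt2$. So for each $y$, the minima on the right of~\eqref{eq:stars} sum to $O(1)$ over all $h$. Since $\sum_yd_y\le2\rho n$, the average of~\eqref{eq:stars} over $h$ is $O(\rho K/L)$.

This holds for every seed. Hence there is a fixed $h$ for which the sum of all the distances, in expectation over the seed and $W$, is $O(\rho K/L)$. By~\eqref{eq:K} this is
\[O\Big(\frac{\rho^{10}}{\eps^{11}L}\Big)=O(\eps\lambda)\le\lambda/4 .\]
By~\eqref{eq:hell} and Jensen's inequality, the expected overlap in the product model is at least $\frac12e^{-\lambda/2}=\sqrt\delta/2$. Together with Step 1, this proves the lemma.
\end{proof}

\end{document}
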